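\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mr}{m_{\rm rad}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Ground states for multiple $p$-Laplacians]{Ground states of equations involving multiple $p$-Laplacians: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem
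\[
-\sum_{j=1}^k b_j\Delta_{p_j}u=g(u)\ \hbox{ in }\RN,\qquad u(x)\to0\ \hbox{ as }|x|\to+\infty,
\]
for all $N\ge2$, $1<p_1<\dots<p_k$ and $b_j>0$, with $g$ merely continuous. Under one-sided conditions on the primitive of $g$, and with no condition at infinity if $p_k>N$, we prove that a solution of least energy among all nontrivial solutions exists, and that every such solution has constant sign and is radial and monotone. The energy of a sign-changing solution is at least the sum of the least positive and the least negative energy. The main tool is a sharp lower bound for the gradient of an arbitrary nonnegative subsolution. We also show that the ground states of the Taylor approximations of the Born-Infeld equation converge, up to subsequences, to a ground state of that equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the existence and the shape of least energy solutions of
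\begin{equation}\label{P}\tag{$\mathcal P$}
\begin{cases}
-b_1\Delta_{p_1}u-\dots-b_k\Delta_{p_k}u=g(u)&\hbox{in }\RN,\\
u(x)\to0&\hbox{as }|x|\to+\infty,
\end{cases}
\end{equation}
where $N\ge2$, $k\ge1$, $b_j>0$ and $1<p=p_1<\dots<p_k=q$. With $G(s)=\int_0^sg$, the energy and an auxiliary functional are
\[
I(u)=\sum_{j=1}^k\frac{b_j}{p_j}\|\nabla u\|_{p_j}^{p_j}-\int_\RN G(u)\,dx,
\qquad
T(u)=\frac1N\sum_{j=1}^kb_j\|\nabla u\|_{p_j}^{p_j}.
\]
A \emph{ground state} is a solution which minimizes $I$ among all nontrivial solutions.

For the Laplacian, ground states were found under almost optimal conditions by Berestycki and Lions \cite{BL}. Their energy is the mountain pass value \cite{JT}, and they have constant sign and are radial \cite{BJM,M}. These results rest on the behavior of $I$ under dilations. For ODE methods and for the moving plane method in quasilinear problems we refer to \cite{FLS,SZ}.

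Pomponio and Watanabe \cite{PW} treated \eqref{P} for $k=2$, $N\ge3$ and $p<N$, as well as the sums $\Delta+\Delta_4+\dots+\Delta_{2k}$. They assumed that $g$ has zero or positive mass and is bounded above by a subcritical power at infinity, and they obtained a solution with least energy \emph{among radial solutions}. They left open whether the radial restriction can be removed, whether ground states are characterized by a constrained minimization, and whether they have constant sign when $g$ is odd \cite[end of Section 2]{PW}. Later Ambrosio \cite{Am} obtained a ground state in the positive mass case for $p<q\le N$. When $q>N$ a new obstruction appears: $I(u(\cdot/t))\to+\infty$ as $t\to0^+$ for every $u\neq0$, so that dilations no longer provide mountain pass paths.

The range $q>N$ is, however, the one which matters for the Born-Infeld equation
\begin{equation}\label{BI}
-\Div\Big(\frac{\nabla u}{\sqrt{1-2\beta|\nabla u|^2}}\Big)=g(u)\quad\hbox{in }\RN,
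\end{equation}
whose $k$-th Taylor approximation has the form \eqref{P} with $p_j=2j$. It was conjectured in \cite[Section 4]{PW} that, for pure powers and small $\beta$, solutions of the approximated problems converge to a solution of \eqref{BI}; the question is raised again in \cite{MP}. For a fixed right hand side see \cite{BDP}. Equation \eqref{BI} has been solved by other methods in \cite{BDD,MP,BIMM}. Ground states were obtained recently by Bieganowski, Ikoma and Mederski \cite{BIM} for nonlinearities of class $C^1$ satisfying monotonicity conditions.

Our aim is to answer all these questions, for every choice of the exponents and under weaker assumptions on $g$. We write $t_\pm=\max\{\pm t,0\}$, $\ell'=\ell/(\ell-1)$, $\ell^*=N\ell/(N-\ell)$ for $\ell<N$, and
\[
\Theta(s)=\frac{G_+(s)}{s^{q^*}}\ \hbox{ if }q<N,\qquad
\Theta(s)=\frac{\log(1+G_+(s))}{s^{N'}}\ \hbox{ if }q=N,\qquad
\Theta(s)=0\ \hbox{ if }q>N.
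\]
The assumptions are the following.
\begin{enumerate}[label=(g\arabic*),ref=g\arabic*]
\item\label{g1} $g\in C(\R,\R)$ and $g(0)=0$.
\item\label{g2} If $p<N$, then $\limsup_{s\to0^+}G(s)/s^{p^*}\le0$. If $p\ge N$, then $G\le0$ and $G\not\equiv0$ on $(0,\delta)$ for all small $\delta>0$.
\item\label{g3} $\lim_{s\to+\infty}\Theta(s)=0$.
\item\label{g4} $G(\zeta)>0$ for some $\zeta>0$.
\end{enumerate}
For existence alone we need only
\begin{enumerate}[label=(g\arabic*$'$),ref=g\arabic*$'$,start=3]
\item\label{g3'} $\liminf_{s\to+\infty}\Theta(s)=0$.
\end{enumerate}
These conditions contain both the zero mass and the positive mass case of \cite{PW}. They restrict $G$ and not $g$. They allow exponential growth if $q=N$, and arbitrary growth if $q>N$.

Let $\X$ be the space of Lipschitz functions $u$ on $\RN$ which vanish at infinity and satisfy $\nabla u\in L^p(\RN)$. By a \emph{solution} we mean a distributional solution in $\X\cap C^1(\RN)$. This class contains all bounded weak solutions of \eqref{P} with $T(u)<\infty$, and all the critical points considered in \cite{PW}. Its elements belong to $C^{1,\sigma}(\RN)$ for some $\sigma\in(0,1)$. See Lemma \ref{lem:reg} and Remark \ref{rem:bdd}.

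\begin{theorem}\label{thm:1}
Assume \eqref{g1}, \eqref{g2} and \eqref{g3'}. Then \eqref{P} has a nontrivial nonnegative solution if and only if \eqref{g4} holds. In this case there is one which is radial and nonincreasing, and it is positive provided that
\begin{equation}\label{pos}
\liminf_{s\to0^+}G(s)/s^p>-\infty .
\end{equation}
\end{theorem}

Some lower bound like \eqref{pos} is needed for positivity, also in \cite{PW}; see Remark \ref{rem:opt}.

Next let $m$ be the infimum of $I$ over all nontrivial nonnegative solutions, radial or not. Let $\Sub$ be the set of nontrivial nonnegative \emph{subsolutions}:
\[
\Sub=\Big\{v\in\X\setminus\{0\}\ \Big|\ v\ge0,\ -\sum_jb_j\Delta_{p_j}v\le g(v)\hbox{ weakly in }\{v>0\}\Big\}.
\]

\begin{theorem}\label{thm:2}
Assume \eqref{g1}--\eqref{g4}.
\begin{enumerate}[label=\rm(\roman*)]
\item The infimum $m$ is positive and attained, and it equals the mountain pass value \eqref{mp}.
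\item For every $v\in\Sub$ and every unit vector $e$,
\begin{equation}\label{sharp}
\sum_{j=1}^kb_j\int_\RN|\nabla v|^{p_j-2}(\partial_ev)_-^2\,dx\ge\frac m2 .
\end{equation}
The constant is optimal, and $m=\min_{\Sub}T$.
\item Every nonnegative solution with energy $m$ is, up to a translation, radial and nonincreasing.
\end{enumerate}
\end{theorem}

For solutions of arbitrary sign, we put $\check g(s)=-g(-s)$ and denote by $\check m$ the level $m$ of $\check g$.

\begin{theorem}\label{thm:3}
Assume \eqref{g1}--\eqref{g4}.
\begin{enumerate}[label=\rm(\roman*)]
\item If $G\le0$ on $(-\infty,0]$, then every solution is nonnegative.
\item If $\check g$ also satisfies \eqref{g2}--\eqref{g4}, then every sign-changing solution $u$ satisfies
\[
I(u)\ge m+\check m .
\]
Equality can hold only if $u_+$ and $-u_-$ are both solutions with compact support. In particular the inequality is strict under \eqref{pos}.
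\end{enumerate}
In both cases \eqref{P} has a ground state, and every ground state has constant sign and is, up to a translation, radial and monotone.
\end{theorem}

For odd $g$, part (ii) says that sign-changing solutions have energy at least $2m$. This is familiar when $g$ has the monotonicity required by the Nehari method \cite{We,CMP}, or when the solution is antisymmetric \cite{Me}. For general Berestycki-Lions nonlinearities and arbitrary solutions it seems to be new even for $-\Delta u=g(u)$.

In Theorem \ref{thm:BI} we prove the conjecture of \cite{PW} for least energy solutions and along subsequences, for every $\beta>0$ and every $g$ satisfying \eqref{g1}, \eqref{g2} and \eqref{g4}. As a consequence, \eqref{BI} has ground states, all of them radial, without the smoothness and monotonicity conditions of \cite{BIM}.

Let us describe the main idea. Given $v\in\Sub$, we take its monotone envelope $W(x)=\sup_{t\ge0}v(x+te_1)$. We show that the energy of $W$ on each hyperplane $\{x_1=\hbox{const}\}$ is at most the integral of the density in \eqref{sharp} on that hyperplane. Folding $W$ along a moving hyperplane then gives a path which replaces the dilations. For solutions, the corresponding equality on hyperplanes is the Hamiltonian identity of Gui \cite{G}; the use of one space variable as time in scalar field equations also appears in \cite{AM}. Equality in \eqref{sharp} forces the superlevel sets to be convex, and symmetry follows from a reflection property close to the local symmetry of Brock \cite{Br}.

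The plan of the paper is the following. Section \ref{se:ex} contains the preliminaries and the construction of radial solutions. In Section \ref{se:gs} we prove \eqref{sharp}, complete the proofs of Theorems \ref{thm:1}--\ref{thm:3}, and show that the growth conditions of Theorem \ref{thm:2} are sharp in the range of \cite{PW}. Section \ref{se:BI} concerns the Born-Infeld limit. Standard tools are recalled in the Appendix.

\section{The existence result}\label{se:ex}

\subsection{Variational setting and preliminaries}

Condition \eqref{g1} is assumed from now on. For $t\ge0$ we set
\[
F(t)=\sum_j\frac{b_j}{p_j}t^{p_j},\qquad K(t)=tF'(t),\qquad H(t)=K(t)-F(t),
\]
so that $K/p'\le H\le K$. For $\xi\in\RN$ we write $F(\xi)=F(|\xi|)$, and similarly for $K$ and $H$. The function $F$ is strictly convex and $C^1$ on $\RN$, with gradient $A(\xi)=a(|\xi|)\xi$, where $a(t)=F'(t)/t$ for $t>0$ and $a(0)=0$. With $L(u)=F(\nabla u)-G(u)$, the equation reads $-\Div A(\nabla u)=g(u)$ and
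\[
I(u)=\int_\RN L(u)\,dx,\qquad T(u)=\frac1N\int_\RN K(\nabla u)\,dx .
\]
If $p<N$, the Sobolev inequality holds on $\X$. Hence \eqref{g2} gives $G_+(u)\in L^1(\RN)$ for $0\le u\in\X$, for every $p$, and $I(u)\in(-\infty,+\infty]$ is well defined.

Let $\Gamma$ be the set of maps $\gamma:[0,1]\to\{u\in\X\mid u\ge0\}$ which are continuous in the uniform norm and satisfy $\gamma(0)=0$ and $\sup_t\|\nabla\gamma(t)\|_p<\infty$. The mountain pass value is
\begin{equation}\label{mp}
c=\inf\Big\{\sup_{t\in[0,1]}I(\gamma(t))\ \Big|\ \gamma\in\Gamma,\ I(\gamma(1))<0\Big\}.
\end{equation}
Under \eqref{g4} we have $c<\infty$. Indeed, for any $\sigma>0$ the function
\begin{equation}\label{z}
z(x)=\min\{\zeta,\sigma(R-|x|)_+\}
\end{equation}
satisfies $I(z)\le CR^{N-1}-G(\zeta)|B_{R-\zeta/\sigma}|<0$ for large $R$, and we can take $\gamma(t)=tz$.

We fix once and for all a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,+\infty)$.

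The first lemma is a form of the Pucci-Serrin identity for $C^1$ solutions, see \cite{DMS}. We include a short proof.

\begin{lemma}\label{lem:poh}
Let $u$ be a solution. For every unit vector $e$, the continuous vector field
\[
S_e(u)=L(u)e-\partial_eu\,A(\nabla u)
\]
is divergence free. If $G_+(u)\in L^1(\RN)$, then $G(u)$ and $S_e(u)$ are integrable and $I(u)=T(u)$.
\end{lemma}

\begin{proof}
Let $0\le\eta\in C_0^\infty(\RN)$, $h>0$ and $u^h=u(\cdot+he)$. By convexity and the equation,
\[
\int\eta\big(F(\nabla u)-F(\nabla u^h)\big)\le\int\eta A(\nabla u)\cdot\nabla(u-u^h)
=\int(u-u^h)\big(\eta g(u)-A(\nabla u)\cdot\nabla\eta\big).
\]
On the left we move the translation onto $\eta$. Dividing by $h$ and letting $h\to0$, we get $\int S_e\cdot\nabla\eta\le0$. Since $S_{-e}=-S_e$, the first claim follows.

Thus $\int L(u)\Div Z=\int\sum_i\partial_iu\,A(\nabla u)\cdot\nabla Z_i$ for every Lipschitz field $Z$ with compact support. Take
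\[
Z(x)=x\min\{1,(R/|x|)^N\}\big(1-\chi(|x|/\rho)\big),\qquad\rho>R.
\]
Then $|DZ|\le C$, $Z(x)=x$ in $B_R$, and $\Div Z=N1_{B_R}+O(R^N\rho^{-N})1_{B_{2\rho}\setminus B_\rho}$. Since $F(\nabla u)\in L^1$ and $G(u)\to0$ at infinity, letting $\rho\to\infty$ gives
\[
\Big|N\int_{B_R}L(u)-\int_{B_R}K(\nabla u)\Big|\le C\int_{\RN\setminus B_R}K(\nabla u).
\]
We conclude by monotone convergence as $R\to\infty$.
\end{proof}

In what follows, a \emph{radial solution} is always nontrivial and nonnegative. We denote by $\mr\in[0,+\infty]$ the infimum of $T$ over the radial solutions.

\begin{lemma}\label{lem:ode}
Every radial solution $U$ is nonincreasing, and $w=-U'$ satisfies
\begin{align}
r^{N-1}F'(w(r))&=\int_0^rs^{N-1}g(U(s))\,ds,\label{ode}\\
H(w(r))+G(U(r))&=(N-1)\int_r^\infty K(w(s))\frac{ds}s.\label{en}
\end{align}
In particular $G(U(0))>0$. If \eqref{pos} holds, then $U>0$.
\end{lemma}

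\begin{proof}
The function $y=a(|U'|)U'$ satisfies $r^{N-1}y=-\int_0^rs^{N-1}g(U)\,ds$, so it is $C^1$ for $r>0$. The Legendre transform $F^*$ of $F(|\cdot|)$ is $C^1$, with $F^*(y)=H(|U'|)$ and $(F^*)'(y)=U'$. Therefore $E=H(|U'|)+G(U)$ satisfies $E'=-(N-1)K(|U'|)/r$. Since $E\to0$ along a sequence $r_n\to\infty$, we get \eqref{en} with $w=|U'|$.

Suppose that $U(r_1)<U(r_2)$ with $r_1<r_2$, and let $r_0$ be a minimum point of $U$ on $[0,r_2]$. Then $U'(r_0)=0$, and $U(r_3)=U(r_0)$ for some $r_3\in(r_2,+\infty]$. Hence $E(r_3)\ge G(U(r_0))=E(r_0)$, which forces $U'=0$ on $(r_0,r_3)$. This is a contradiction, so $U$ is nonincreasing.

Finally assume \eqref{pos} and let $R$ be the first zero of $U$. Then $E(R)=0$, and $-E'\le CH(w)\le C(E+U^p)$ in a left neighborhood of $R$. Gronwall's lemma gives $E(r)\le C\int_r^RU^p\le CU(r)^p$. Thus $H(w)\le CU^p$ and $-U'\le CU$ there, which is incompatible with $U(R)=0$.
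\end{proof}

\begin{lemma}\label{lem:est}
Suppose that $K(t)\ge bt^\ell$ for all $t\ge0$, where $b>0$ and $\ell>1$. Let $U$ be a radial solution with $T(U)\le\Lambda$, and put $M=U(0)$. The following estimates hold with $C=C(N,\ell,b,\Lambda)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\ell<N$, then $U(r)\le Cr^{-(N-\ell)/\ell}$ and $M^{\ell^*}\le CG(M)$.
\item Let $R\ge1$ and $U(R)\le1$. Then $M\le C_R$ if $\ell>N$, and $M^{N'}\le C_R\big(1+\log(1+G(M))\big)$ if $\ell=N$, where $C_R$ depends also on $R$.
\item $r^{N-1}\int_0^{U(r)}G_-(s)^{1/\ell'}ds\le C$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{en}, $\int_0^\infty w^\ell s^{-1}ds\le CG(M)$. Moreover $\int_0^\infty w^\ell s^{N-1}ds\le C$. So the H\"older inequality gives, for $0\le r<R\le\infty$,
\[
M-U(r)\le CrG(M)^{1/\ell},\qquad U(r)-U(R)\le C\Big(\int_r^Rs^{-\frac{N-1}{\ell-1}}ds\Big)^{1/\ell'}.
\]
For (i) take $R=\infty$, and then $r=G(M)^{-1/N}$. For (ii) take $r=0$ if $\ell>N$, and $r=(1+G(M))^{-1/N}$ if $\ell=N$. Finally \eqref{en} gives $K(w)\ge H(w)\ge G_-(U)$, whence $K(w)\ge b^{1/\ell}w\,G_-(U)^{1/\ell'}$. Integrating outside $B_r$ we obtain (iii).
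\end{proof}

We fix an exponent $p_0$ with $1<p_0<\min\{p,N\}$.

\begin{lemma}\label{lem:cpt}
Assume \eqref{g2} and \eqref{g3}. Let $F_n(t)=F(t)+\mu_nt^{p_0}$ with $0\le\mu_n\to0$. Let $g_n$ satisfy \eqref{g1} and converge to $g$ locally uniformly on $[0,+\infty)$, and suppose that for some $\delta>0$
\begin{equation}\label{Gn}
G_n\le G_++1_{[\delta,+\infty)}\quad\hbox{on }[0,+\infty).
\end{equation}
Let $U_n$ be radial solutions for $(F_n,g_n)$ with $\limsup_nT_n(U_n)\le\Lambda<\infty$. Then a subsequence converges, uniformly and in $C^1_{\rm loc}$, to a radial solution $U$ of \eqref{P} with $T(U)\le\Lambda$. In particular, if $\mr$ is finite, then it is attained and positive.
\end{lemma}

\begin{proof}
Lemma \ref{lem:est} applies with $\ell=p$ and with $\ell=q$, uniformly in $n$. For each $t>0$ there is $R$ such that $U_n(R)<t$ for all large $n$. This follows from (i) if $p<N$. If $p\ge N$ it follows from (iii), because $\int_0^t(G_n)_-^{1/p'}\to\int_0^tG_-^{1/p'}>0$.

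The numbers $M_n=U_n(0)$ are bounded, by \eqref{Gn}, \eqref{g3} and (i) or (ii) with $\ell=q$. They are bounded away from zero by \eqref{Gn} and \eqref{g2}, since $G_n(M_n)>0$ and, if $p<N$, $M_n^{p^*}\le CG_n(M_n)$. By \eqref{en},
\begin{equation}\label{grad}
H_n(|U_n'|)\le G_n(M_n)-G_n(U_n)\le C .
\end{equation}
So the $U_n$ are uniformly Lipschitz, and a subsequence converges uniformly to some $U\neq0$ vanishing at infinity. By \eqref{ode}, $F_n'(|U_n'|)$, and hence $U_n'$, converges locally uniformly, and $U$ satisfies \eqref{ode}. Fatou's lemma gives $T(U)\le\Lambda$.
\end{proof}

\subsection{Existence of a radial solution of \eqref{P}}

We begin with a model case, for which we use the augmented functional of \cite{J,HIT}. For $p<N$, let $\CH$ be the reflexive space of radial functions $u\in L^{p^*}(\RN)$ with finite norm $\|\nabla u\|_p+\|\nabla u\|_q$.

\begin{lemma}\label{lem:model}
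Let $p<N$ and let $g$ have compact support in $(0,+\infty)$. If $\gamma\in C([0,1],\CH)$, $\gamma(0)=0$ and $I(\gamma(1))<0$, then there is a radial solution $U$ with $T(U)\le\max_tI(\gamma(t))$.
\end{lemma}

\begin{proof}
Since $|g(s)|\le C|s|^{p^*-1}$, we have $I\in C^1(\CH)$ and $I(u)\ge\frac{b_1}p\|\nabla u\|_p^p-C\|\nabla u\|_p^{p^*}$. So the minimax value $c_0$ of $I$ over the paths in $\CH$ from $0$ to $\gamma(1)$ is positive. The functional
\[
J(\theta,u)=I(u(e^{-\theta}\cdot))=\sum_j\frac{b_j}{p_j}e^{(N-p_j)\theta}\|\nabla u\|_{p_j}^{p_j}-e^{N\theta}\int_\RN G(u)\,dx
\]
is $C^1$ on $\R\times\CH$, and it has the same minimax value over the paths from $(0,0)$ to $(0,\gamma(1))$. We apply Lemma \ref{lem:minimax} to almost optimal paths lying in $\{0\}\times\CH$, and find $(\theta_n,u_n)$ with $\theta_n\to0$, $J\to c_0$ and $J'\to0$. Then $v_n=u_n(e^{-\theta_n}\cdot)$ satisfies
\[
I'(v_n)\to0,\qquad T(v_n)=J(\theta_n,u_n)-\tfrac1N\partial_\theta J(\theta_n,u_n)\to c_0 .
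\]
Up to a subsequence, $v_n\to U$ weakly in $\CH$ and strongly in $L^1_{\rm loc}$. By Lemma \ref{lem:ineq}(i), the uniformly bounded functions $g(v_n)$ are supported in a fixed ball. Hence
\[
\int\big(F(\nabla v_n)-F(\nabla U)\big)\le\int A(\nabla v_n)\cdot\nabla(v_n-U)=\int g(v_n)(v_n-U)+o(1)\to0 .
\]
By weak lower semicontinuity, $\|\nabla v_n\|_{p_j}\to\|\nabla U\|_{p_j}$ for every $j$, so $v_n\to U$ in $\CH$. Thus $I'(U)=0$ and $T(U)=c_0>0$. Testing with $U_-$ gives $U\ge0$. Radial test functions give $r^{N-1}a(|U'|)U'=-\int_0^rs^{N-1}g(U)\,ds$. Since $g(U)$ is bounded with compact support, $U$ belongs to $\X\cap C^1(\RN)$ and is a solution.
\end{proof}

In the next proposition the end point of the path need not have negative energy. It is enough that it is spread over a large set.

\begin{proposition}\label{prop:path}
Assume \eqref{g2} and \eqref{g3}. Let $\Lambda\in\R$ and $\delta>0$. Suppose that for every $\eps>0$ there is $\gamma\in\Gamma$ with
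\[
\sup_tI(\gamma(t))\le\Lambda,\qquad I(\gamma(1))<\eps\,|\{\gamma(1)\ge2\delta\}| .
\]
Then $\mr\le\Lambda$. In particular $\mr\le c$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ and the corresponding $\gamma$. Since $\gamma([0,1])$ is compact in the uniform norm, the functions $\gamma(t)$ are bounded by a constant $M$ and vanish at infinity uniformly in $t$. For $\nu>\max\{M,1/\eps\}$ put
\[
G_\eps(s)=\chi(\nu s)\big(1-\chi(s/\nu)\big)G(s)+\eps\chi(s/\delta).
\]
Then $g_\eps=G_\eps'$ has compact support in $(0,+\infty)$, $G_\eps$ satisfies \eqref{Gn}, and
\[
G_\eps\ge G-G_+1_{[0,2/\nu]}+\eps1_{[2\delta,+\infty)}\quad\hbox{on }[0,M].
\]
By \eqref{g2}, together with the Sobolev inequality if $p<N$, the integral of $G_+(\gamma(t))$ over $\{\gamma(t)\le2/\nu\}$ tends to zero as $\nu\to\infty$, uniformly in $t$. So we can fix $\nu$ such that $\tilde I(u)=\int(F(\nabla u)-G_\eps(u))$ satisfies
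\[
\sup_t\tilde I(\gamma(t))<\Lambda+\eps,\qquad\tilde I(\gamma(1))<0 .
\]
We make three modifications, each of which preserves these two strict inequalities.

First we replace $\gamma(t)$ by $z_t=(\gamma(t)-\sigma)_+$ with $\sigma>0$ small. The gradient term does not increase. The potential term changes by $O(\sigma)$ uniformly in $t$, because $G_\eps$ is Lipschitz and vanishes near $0$.

Secondly, the $z_t$ are supported in a fixed ball, so $\|\nabla z_t\|_{p_0}$ is bounded. Thus we may replace $F(t)$ by $F_\eps(t)=F(t)+\mu t^{p_0}$ with $\mu\in(0,\eps)$ small. Call $I_\eps$ the resulting functional.

Thirdly, we take a fine partition $\{t_i\}$ of $[0,1]$ and join the Schwarz symmetrizations $z_{t_i}^*$ by segments. By Lemma \ref{lem:ineq}(iii), $I_\eps(z^*_{t_i})\le I_\eps(z_{t_i})$. On each segment the gradient term is convex, while the potential term varies by at most $C\|z_{t_{i+1}}-z_{t_i}\|_\infty$, which is as small as we wish.

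Since $p_0<N$, Lemma \ref{lem:model} applies to $(F_\eps,g_\eps)$ and to this polygonal path. It gives a radial solution $U_\eps$ with $T_\eps(U_\eps)\le\Lambda+\eps$. As $\eps\to0$ we have $g_\eps\to g$ locally uniformly on $[0,+\infty)$, because $g(0)=0$ and $\nu|G|\le2\max_{[0,2/\nu]}|g|$ on $[0,2/\nu]$. Lemma \ref{lem:cpt} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The necessity of \eqref{g4} is contained in Lemma \ref{lem:slice} below. So assume \eqref{g4}. By Lemma \ref{lem:ode} it suffices to find a radial solution. Under \eqref{g3}, and in particular if $q>N$, one exists because $\mr\le c<\infty$.

Let $q\le N$ and assume only \eqref{g3'}. We may choose $\zeta$ with $G(\zeta)>0$ and $g(\zeta)>0$. If $g(s_0)=0$ for some $s_0>\zeta$, we replace $g$ by $0$ on $[s_0,+\infty)$. The new problem has a radial solution $U$. Testing with $(U-s_0)_+$ gives $U\le s_0$, so $U$ solves \eqref{P}.

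Otherwise $g>0$ on $[\zeta,+\infty)$. Take $s_n\to\infty$ with $\Theta(s_n)\to0$, and set $g_n(s)=(1-\chi(2s/s_n))g(s)$. The path given by \eqref{z} shows that, for large $n$, the problem for $g_n$ has a radial solution $U_n$ with $T(U_n)$ bounded. As before, $M_n=U_n(0)\le s_n$. By Lemma \ref{lem:est}(i) or (iii), there is $R\ge1$ with $U_n(R)\le1$ for all large $n$. Suppose that $M_n>s_n/2$ for all large $n$. Then $G_n(M_n)\le G(s_n)$, and Lemma \ref{lem:est}(i) or (ii) with $\ell=q$ gives $\liminf_n\Theta(s_n)>0$, a contradiction. So $M_n\le s_n/2$ for some large $n$, and this $U_n$ solves \eqref{P}.
\end{proof}

\section{Ground state solutions}\label{se:gs}

\subsection{A sharp bound for subsolutions}

For $v\in\Sub$ and a unit vector $e$, we define
\[
W_e(x)=\sup_{t\ge0}v(x+te),\qquad
\Lambda_e(v)=2\int_{\{v=W_e\}}a(|\nabla v|)(\partial_ev)_-^2\,dx .
\]
The envelope $W_e$ is Lipschitz, with $\|\nabla W_e\|_\infty\le\|\nabla v\|_\infty$. We choose coordinates $x=(x_1,y)\in\R\times\R^{N-1}$ with $e=e_1$, write $W=W_e$, and put
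\[
\kappa(x_1)=\int_{\R^{N-1}}\big[1_{\{v=W\}}a(|\nabla v|)(\partial_1v)_-^2\big](x_1,y)\,dy,
\qquad\hbox{so that}\quad\Lambda_e(v)=2\int_\R\kappa .
\]

\begin{lemma}\label{lem:slice}
Assume \eqref{g2} and let $v\in\Sub$. Then
\begin{equation}\label{slice}
\int_{\R^{N-1}}L(W)(x_1,y)\,dy\le\kappa(x_1)\quad\hbox{for a.e. }x_1\in\R,
\end{equation}
and $F(\nabla W)$ and $G(W)$ are integrable on every half-space $\{x_1>t\}$. Moreover, with or without \eqref{g2}, $\Sub=\emptyset$ whenever $G\le0$ on $[0,+\infty)$.
\end{lemma}

\begin{proof}
{\sc Step 1: a discrete inequality.} For $h>0$ let
\[
V(x)=\max_{j=0,1,2,\dots}v(x+jhe),\qquad V^h=V(\cdot+he),\qquad z=\min\{v,V^h\}.
\]
The maximum exists because $v\ge0$ vanishes at infinity. These functions have Lipschitz constant at most $\|\nabla v\|_\infty$, and $V,V^h\to W$ uniformly as $h\to0$. Since $V=\max\{v,V^h\}$, we have
\[
\varphi:=(v-V^h)_+=v-z=V-V^h .
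\]
The first expression gives the first bound below, and the last one gives the second by telescoping:
\begin{equation}\label{phi}
0\le\varphi\le\big(v-v(\cdot+he)\big)_+\le Ch,\qquad\int_\R\varphi(x_1,y)\,dx_1\le h\|v\|_\infty .
\end{equation}
Almost everywhere $L(V)+L(z)=L(v)+L(V^h)$. So, by the convexity of $F$,
\begin{equation}\label{lat}
L(V)-L(V^h)=L(v)-L(z)\le A(\nabla v)\cdot\nabla\varphi-g(v)\varphi+\omega(h)\varphi,
\end{equation}
where $\omega(h)\to0$ comes from the uniform continuity of $g$ on $[0,\|v\|_\infty]$.

Let $0\le\rho\in C_0^\infty(\R)$ and $\theta\in C_0^\infty(\R^{N-1})$ with $0\le\theta\le1$. Set $\eta(x_1)=\int_{-\infty}^{x_1}\rho$ and $\eta_R=\eta-\eta(\cdot-R)\ge0$. The Lipschitz function $\psi=\eta_R\theta\varphi$ has compact support and vanishes where $v=0$. It is an admissible test function for $v$, as one sees by using $(\psi-\sigma)_+$ and letting $\sigma\to0^+$. Multiplying \eqref{lat} by $\eta_R\theta$, we get
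\begin{equation}\label{disc}
\int\big(\eta_R(x_1)-\eta_R(x_1-h)\big)\theta L(V)\le-\int\varphi A(\nabla v)\cdot\nabla(\eta_R\theta)+\omega(h)\int\eta_R\theta\varphi .
\end{equation}

We claim that \eqref{disc} holds with $\eta$ in place of $\eta_R$. Let $R\to\infty$ with $h$ fixed. On the right we use dominated convergence, since $\varphi$ is integrable on $\R\times\supp\theta$ by \eqref{phi}. On the left the error is at most $C\int_{Q+Re}|L(V)|$ for a fixed compact set $Q$. On $Q+Re$ we have $G(V)\to0$ uniformly. Also $F(\nabla V)\le\sum_{j\ge0}F(\nabla v(\cdot+jhe))$ a.e., whence
\[
\int_{Q+Re}F(\nabla V)\le C_h\int_{\{x_1>R-C\}}F(\nabla v)\to0 .
\]
This proves the claim.

{\sc Step 2: the limit $h\to0$.} By \eqref{phi}, $\|\varphi/h\|_p\le\|\nabla v\|_p$. Moreover $A(\nabla v)\in L^{p'}(\RN)$, because $\nabla v$ is bounded. Dividing by $h$, we find
\[
\int\frac{\eta(x_1)-\eta(x_1-h)}h\,\theta L(V)\le\int\rho\,\theta\,\frac\varphi h\,a(|\nabla v|)(\partial_1v)_-+C_v\|\rho\|_1\|\nabla\theta\|_\infty+o(1),
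\]
where $C_v=\|\nabla v\|_p\|A(\nabla v)\|_{p'}$. At a point where $v<W$ we have $\varphi=0$ for small $h$. Hence $\limsup_{h\to0}\varphi/h\le1_{\{v=W\}}(\partial_1v)_-$ a.e., and $\varphi/h$ is bounded. We use Fatou's lemma on the right and weak lower semicontinuity on the left. Since $\rho$ is arbitrary, we obtain
\begin{equation}\label{loc}
\int_{\R^{N-1}}\theta(y)L(W)(x_1,y)\,dy\le\kappa(x_1)+C_v\|\nabla\theta\|_\infty\quad\hbox{for a.e. }x_1 .
\end{equation}

{\sc Step 3: integrability.} The function $\phi(y)=\max_{x_1}v(x_1,y)$ vanishes at infinity, and $W\le\phi$. Also $W\to0$ as $x_1\to+\infty$ and $W\to\phi$ as $x_1\to-\infty$, uniformly in $y$.

Suppose first that $G\le0$ in a right neighborhood of $0$. Then $G_+(W)$ has bounded support in each half-space $\{x_1>t\}$. Taking $\theta=1-\chi(|y|/n)$ in \eqref{loc} and letting $n\to\infty$, we get \eqref{slice} and the integrability. If $G\le0$ on $[0,+\infty)$, then \eqref{slice} gives $\|\nabla_yW(t_n,\cdot)\|_p\to0$ along some $t_n\to-\infty$. So $\phi$ is constant, hence zero, which contradicts $v\ne0$.

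It remains to consider $p<N$. Let $r=p(N-1)/(N-p)<p^*$. Since $(r-1)p'=p^*$,
\[
\int_{\R^{N-1}}\phi^r\,dy\le r\int_\RN v^{r-1}|\partial_1v|\,dx\le r\|v\|_{p^*}^{r-1}\|\nabla v\|_p<\infty .
\]
Thus $\int G_+(W)\,dy\le C\int\phi^{p^*}dy<\infty$. As before we obtain \eqref{slice}, and with it
\begin{equation}\label{fin}
\int_{\R^{N-1}}\big(F(\nabla W)+G_-(W)\big)dy\le\kappa(x_1)+\int_{\R^{N-1}}G_+(W)\,dy\le\kappa(x_1)+C .
\end{equation}
By Lemma \ref{lem:ineq}(ii) with $n=N-1$,
\[
\int_{\R^{N-1}}W^{p^*}dy\le C\|\phi\|_r^{p^*-p}\int_{\R^{N-1}}|\nabla_yW|^p\,dy .
\]
Together with \eqref{g2}, this gives $\int G_+(W)\,dy\le\frac12\int F(\nabla W)\,dy$ for a.e. large $x_1$. For such $x_1$ the left side of \eqref{fin} is at most $2\kappa(x_1)$. Since $\kappa\in L^1(\R)$, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:key}
Assume \eqref{g2} and \eqref{g3}, and let $v\in\Sub$. Then $\Lambda_e(v)\ge\mr$ for every unit vector $e$, and $T(v)\ge\mr$. If $T(v)=\mr$ and $v$ is $C^1$ on $\{v>0\}$, then all the sets $\{v\ge t\}$ are convex.
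\end{proposition}

\begin{proof}
We fold the envelope:
\begin{equation}\label{fold}
\gamma_t(x_1,y)=W(|x_1|+t,y)\quad\hbox{for }t\in\R,\qquad\gamma_{+\infty}=0 .
\end{equation}
By Lemma \ref{lem:slice}, for every $\tau\in\R$ the family $\{\gamma_t\}_{\tau\le t\le+\infty}$ is, after reparametrization, a path in $\Gamma$ ending at $\gamma_\tau$. Moreover
\[
I(\gamma_t)=2\int_{\{x_1>t\}}L(W)\,dx\le2\int_t^\infty\kappa\le\Lambda_e(v).
\]
If $0<2\delta<\max v$, then $|\{\gamma_\tau\ge2\delta\}|\to\infty$ as $\tau\to-\infty$. So Proposition \ref{prop:path} gives $\mr\le\Lambda_e(v)$.

For any orthonormal basis $e_1,\dots,e_N$ it follows that
\[
NT(v)=\sum_{i,\pm}\int_\RN a(|\nabla v|)(\partial_{\pm e_i}v)_-^2\,dx\ge\frac12\sum_{i,\pm}\Lambda_{\pm e_i}(v)\ge N\mr .
\]
Suppose that equality holds and that $v$ is $C^1$ on $\{v>0\}$. Then for every $e$ the open set $\{0<v<W_e,\ \partial_ev<0\}$ has measure zero, so it is empty. If some superlevel set were not convex, a function $f(t)=v(x+te)$ would satisfy $f(t_2)<\min\{f(t_1),f(t_3)\}$ with $t_1<t_2<t_3$. There would be $t\in(t_1,t_2)$ with $f(t_2)<f(t)<f(t_3)$ and $f'(t)<0$, and $x+te$ would belong to that open set.
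\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}, {\rm(i)} and {\rm(ii)}]
We know that $\mr\le c<\infty$, so $\mr$ is positive and attained by a radial solution $U$. Every nontrivial nonnegative solution $u$ belongs to $\Sub$ and satisfies $I(u)=T(u)$. Hence Proposition \ref{prop:key} gives $m=\mr=\min_\Sub T$ and \eqref{sharp}. By symmetry, equality holds in \eqref{sharp} for $v=U$.

It remains to show that $c\le m$. For $v=U$ we have $\Lambda_e(U)=m$, and $W=\phi=U(0,\cdot)$ and $\kappa=0$ for $x_1<0$. So \eqref{slice} gives $\int_{\R^{N-1}}L(\phi)\,dy\le0$. Let $0\le\psi\in C_0^\infty(\R^{N-1})$ be nontrivial and supported in $\{\nabla\phi\ne0\}$. Comparing the radial forms of the operator in dimensions $N$ and $N-1$, we find
\[
\frac d{d\sigma}\Big|_{\sigma=0}\int_{\R^{N-1}}L(\phi+\sigma\psi)\,dy=-\int_{\R^{N-1}}\frac{F'(|\nabla\phi|)}{|y|}\,\psi\,dy<0 .
\]
For small $\sigma>0$, replace $W$ in \eqref{fold} by $W+\sigma\chi(-x_1)\psi(y)$. The energy of a slice is unchanged for $x_1\ge-1$, at most $C\sigma$ for $-2<x_1<-1$, and a negative constant for $x_1\le-2$. Along the new path $I\le m+2C\sigma$, and $I\to-\infty$ as $t\to-\infty$. Letting $\sigma\to0$ we get $c\le m$.
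\end{proof}

\subsection{Symmetry and sign}

Since $g$ is only continuous and the operator may degenerate, no strong comparison principle is available. We use the fields $S_e$ instead.

\begin{lemma}\label{lem:refl}
Let $u\ge0$ be a solution with $G_+(u)\in L^1(\RN)$ and convex superlevel sets. Let $x\neq x'$ satisfy $u(x)=u(x')$, and put $e=(x'-x)/|x'-x|$. If $\partial_eu(x)\ne0$, then
\[
\nabla u(x')=\nabla u(x)-2\,\partial_eu(x)\,e .
\]
\end{lemma}

\begin{proof}
We choose coordinates in which $e=e_1$ and $x,x'$ are symmetric about $\{x_1=0\}$. The reflection $\bar u(x_1,y)=u(-x_1,y)$ is also a solution. Put $d=u-\bar u$, $\xi=\nabla u$, $\bar\xi=\nabla\bar u$, and
\begin{gather*}
D_1=F(\bar\xi)-F(\xi)-A(\xi)\cdot(\bar\xi-\xi),\qquad D_2=F(\xi)-F(\bar\xi)-A(\bar\xi)\cdot(\xi-\bar\xi),\\
D=D_1+D_2=(A(\xi)-A(\bar\xi))\cdot\nabla d,\qquad Q=-\xi_1D_1-\bar\xi_1D_2 .
\end{gather*}
The continuous functions $D_1$ and $D_2$ are nonnegative, and each vanishes only where $\xi=\bar\xi$. A direct computation gives
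\begin{equation}\label{Q}
\big(S_e(u)-S_e(\bar u)\big)\cdot\nabla d=Q-\big(G(u)-G(\bar u)\big)\partial_1d .
\end{equation}

Let $\sigma>0$. We claim that $Q+\sigma D\ge0$ near every point of $\{x_1\ge0,\ d=0\}$. This is clear if $\xi_1\le0$ and $\bar\xi_1\le0$ at that point. By the convexity of the superlevel sets, this is the case whenever $x_1>0$. On $\{x_1=0\}$ the vector $\bar\xi$ is the mirror image of $\xi$, so $D_1=D_2$ and $Q=0$. There, either $\xi_1=\bar\xi_1=0$ or $D>0$. The claim follows.

Let $\theta\in C_0^\infty(\RN)$ with $0\le\theta\le1$, and let $\Omega_\eps=\{x_1>0,\ |d|<\eps\}$. The function
\[
\theta\,1_{\{x_1>0\}}\max\{-1,\min\{1,d/\eps\}\}
\]
is Lipschitz. We use it as a test function in the difference of the two equations, and in $\Div(S_e(u)-S_e(\bar u))=0$. By \eqref{Q} we obtain
\[
\frac1\eps\int_{\Omega_\eps}\theta D\le C_\theta,\qquad
\frac1\eps\int_{\Omega_\eps}\theta Q\le\|\nabla\theta\|_\infty\|S_e(u)\|_1+C\int_{\Omega_\eps}\theta|\nabla d| .
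\]
The last integral tends to zero with $\eps$, since $\nabla d=0$ a.e. on $\{d=0\}$. By the claim and compactness, $Q_+\le Q+\sigma D$ on $\Omega_\eps\cap\supp\theta$ for small $\eps$. Letting $\eps\to0$ and then $\sigma\to0$, we get
\[
\limsup_{\eps\to0}\frac1\eps\int_{\Omega_\eps}\theta Q_+\le\|\nabla\theta\|_\infty\|S_e(u)\|_1 .
\]
We can take $\theta=1$ on a given ball $B$ centered at $x'$, with $\|\nabla\theta\|_\infty$ arbitrarily small. Hence $\int_{\Omega_\eps\cap B}Q_+=o(\eps)$.

If $Q(x')>0$, then $\nabla d(x')\ne0$, so $|\Omega_\eps\cap B|\ge c_B\eps$ for small $\eps$, with $c_B>0$. This is a contradiction when $B$ is small. Therefore $Q(x')\le0$. Since $\xi_1\le0$ and $\bar\xi_1<0$ at $x'$, we conclude that $D_2(x')=0$, that is, $\xi=\bar\xi$ at $x'$.
\end{proof}

The passage from such a reflection property to radial annuli is due to Brock \cite{Br}. For convex level sets it is elementary.

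\begin{proof}[Proof of Theorem \ref{thm:2}{\rm(iii)}]
Let $u\ge0$ be a solution with $I(u)=T(u)=m$, and let $M=\max u$. By Proposition \ref{prop:key}, $C_t=\{u\ge t\}$ is a compact convex set with nonempty interior for $0<t<M$. The set $\mathcal R=\{u(x)\mid\nabla u(x)\ne0\}$ is an open and dense subset of $(0,M)$.

{\sc Step 1: $C_t$ is a ball for $t\in\mathcal R$.} Let $u(x)=t$ and $n=\nabla u(x)\neq0$. By convexity, $C_t\subset\{z\mid(z-x)\cdot n\ge0\}$. For a unit vector $e$ with $e\cdot n>0$, the ray from $x$ in the direction $e$ leaves $C_t$ at a point $x'=x+\lambda(e)e$ with $\lambda(e)>0$. Lemma \ref{lem:refl} gives $\nabla u(x')=n-2(e\cdot n)e$. In particular $\partial_eu(x')<0$, and $\lambda$ is $C^1$ by the implicit function theorem. Differentiating $u(x+\lambda(e)e)=t$ in a direction $\tau\perp e$, we get
\[
(e\cdot n)\,\partial_\tau\lambda=\lambda\,(\tau\cdot n).
\]
So $\lambda(e)/(e\cdot n)$ is constant on the open hemisphere, which is the polar equation of a sphere through $x$. Since $C_t$ is the closure of its interior, it is a closed ball, with center $z(t)$ and radius $\rho(t)$, say. Moreover $|\nabla u|$ equals the constant $\mu(t)=|n|$ on $\partial C_t$.

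{\sc Step 2: the center is locally constant.} For $t\in\mathcal R$ we have
\[
u\big(z(t)+(\rho(t)+s)e\big)=t-\mu(t)s+o(s)\quad\hbox{as }s\to0,
\]
uniformly in the unit vector $e$. So, as $t'\to t$, the ball $C_{t'}$ lies between two balls centered at $z(t)$ with radii $\rho(t)-(t'-t)/\mu(t)+o(|t'-t|)$. Hence $z'(t)=0$ and $\rho'(t)=-1/\mu(t)$.

{\sc Step 3: $\mathcal R=(0,M)$.} Let $(t_0,t_1)$ be a component of $\mathcal R$, and translate so that $z=0$ on it. Then $C_{t_1}=\{|x|\le\rho_1\}$ for some $\rho_1\ge0$, and $u$ is radial with $u'<0$ in an annulus $\{\rho_1<|x|<\rho_0\}$. Suppose that $t_1<M$. Then $\rho_1>0$, and $u'(\rho_1)=0$ because $t_1\notin\mathcal R$. Thus
\[
0<r^{N-1}F'(|u'(r)|)=\int_{\rho_1}^rs^{N-1}g(u(s))\,ds\quad\hbox{for }\rho_1<r<\rho_0,
\]
which forces $g(t_1)\ge0$. The $C^1$ function $v=\min\{u,t_1\}$ therefore satisfies
\[
-\Div A(\nabla v)=g(v)1_{\{|x|>\rho_1\}}\le g(v).
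\]
So $v\in\Sub$ and $T(v)<T(u)=m$, contradicting (ii). Hence every component of $\mathcal R$ ends at $M$, and $\mathcal R=(0,M)$ by density. All the $C_t$ with $0<t<M$ are then concentric balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
If $u$ is a solution, then $u_+$ and $u_-$, when nontrivial, belong to the sets $\Sub$ of $g$ and of $\check g$ respectively. The primitive of $\check g$ is $G(-s)$, so (i) follows from the last assertion of Lemma \ref{lem:slice}.

In case (ii), let $u$ change sign. By Lemma \ref{lem:poh} and Theorem \ref{thm:2}(ii),
\[
I(u)=T(u_+)+T(u_-)\ge m+\check m .
\]
Suppose that equality holds. By Proposition \ref{prop:key}, the disjoint open sets $\{u>0\}$ and $\{u<0\}$ are convex. In suitable coordinates they lie in $\{x_1>0\}$ and $\{x_1<0\}$ respectively. On $\{x_1=0\}$ we then have $u=0$ and $S_{e_1}(u)\cdot e_1=-H(\nabla u)$. Since $S_{e_1}(u)$ is continuous and divergence free,
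\[
\int_{\{x_1=0\}}\theta H(\nabla u)\,dy=\int_{\{x_1>0\}}S_{e_1}(u)\cdot\nabla\theta\,dx\quad\hbox{for }\theta\in C_0^\infty(\RN).
\]
Taking $\theta=1-\chi(|x|/n)$ and letting $n\to\infty$, we get $\nabla u=0$ on $\{x_1=0\}$. Hence $u_+=u1_{\{x_1>0\}}$ is a solution with energy $m$. It is radial and nonincreasing about some point and vanishes on a half-space, so it has compact support. The same argument applies to $u_-$. By Lemma \ref{lem:ode}, this cannot happen under \eqref{pos}.

The least energy of a nontrivial solution is therefore $m$ in case (i) and $\min\{m,\check m\}$ in case (ii), and no sign-changing solution attains it. The remaining assertions follow from Theorem \ref{thm:2}.
\end{proof}

\subsection{Optimality of the assumptions}

\begin{remark}\label{rem:opt}
Let $p<q$, $p<N$ and $g(s)=\lambda s_+^{r-1}$ with $\lambda>0$ and $r\ge p^*$. Testing the equation with $(u-\sigma)_+$, letting $\sigma\to0^+$ and using $I(u)=T(u)$, we see that every solution satisfies
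\[
\sum_jb_j\Big(\frac1{p_j}-\frac1N-\frac1r\Big)\|\nabla u\|_{p_j}^{p_j}=0 .
\]
Hence $u=0$ if $r=p^*$, or if $q<N$ and $r=q^*$. So the value $0$ in \eqref{g2}, and in \eqref{g3'} for $q<N$, cannot be replaced by any positive bound.

As for \eqref{pos}, let $G(s)=-s^\alpha$ for small $s>0$, with $1<\alpha<p$. Then \eqref{en} gives $-U'\ge c_1U^{\alpha/p}$ where $U$ is small, with $c_1>0$. So every radial solution has compact support.
\end{remark}

For $q=N$ there is no such algebraic obstruction. We do not know whether Theorem \ref{thm:1} needs a growth condition in this case, but Theorem \ref{thm:2} does, and \eqref{g3} is sharp.

\begin{proposition}
Let $q=N$. There is $g$ satisfying \eqref{g1}, \eqref{g2}, \eqref{g4} and $\limsup_{s\to+\infty}\Theta(s)<\infty$, with $g=0$ on $(-\infty,0]$, such that \eqref{P} has nontrivial solutions but no ground state.
\end{proposition}

\begin{proof}
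Fix $g_0$ with compact support in $[0,+\infty)$ satisfying \eqref{g1}--\eqref{g4}. Call $G$ admissible if it is the sum of $G_0$ and finitely many terms $\lambda\chi(s/\sigma)$ with $\lambda\ge0$ and $\sigma\ge1$. Theorem \ref{thm:2} applies to such a $G$. We write $m(G)$ for its level, and put $\mu=m(G_0)/2$.

We claim that there is $C$ such that, for admissible $G$,
\begin{equation}\label{moser}
m(G)>\mu\quad\Longrightarrow\quad G(s)\le C\exp(Cs^{N'})\ \hbox{ for all }s>0 .
\end{equation}
Choose $R$ with $|B_R|\sup|G_0|\le\mu/2$, and consider the Moser function
\[
z(x)=s\min\Big\{1,\frac{(\log(R/|x|))_+}{\tau s^{N'}}\Big\}.
\]
It satisfies $\|\nabla z\|_N^N=N|B_1|\tau^{1-N}$. By the H\"older inequality we can fix $\tau$, independent of $s$, such that $\int F(\nabla z)\le\mu/2$. Then $I(tz)\le\mu$ for $t\in[0,1]$. If $m(G)>\mu$, Theorem \ref{thm:2}(i) forces
\[
0\le I(z)\le\mu-G_+(s)|B_R|\exp(-N\tau s^{N'}),
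\]
which proves \eqref{moser}.

For admissible $G$ and $\sigma\ge1$, the function $\lambda\mapsto m(G+\lambda\chi(\cdot/\sigma))$ is upper semicontinuous by \eqref{mp} and lower semicontinuous by Lemma \ref{lem:cpt}. By \eqref{moser} it is at most $\mu$ for large $\lambda$. So we can define inductively
\[
G_j=G_{j-1}+\lambda_j\chi(\cdot/\sigma_j)\quad\hbox{with}\quad m(G_j)=(1+2^{-j})\mu .
\]
Here we choose $\sigma_j\ge j$ larger than the maxima of $U_0,\dots,U_{j-1}$, where $U_i$ attains $m(G_i)$. The limit $G$ of the $G_j$ satisfies the bound in \eqref{moser}, and every $U_j$ solves the problem for $G$. Conversely, a nontrivial solution for $G$ is nonnegative and bounded, so it solves the problem for some $G_j$ and has energy larger than $\mu$. Thus the infimum of the energies is $\mu$, and it is not attained.
\end{proof}

\section{The limit of the $k$-th order approximated problem}\label{se:BI}

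Let $\beta>0$, $p_j=2j$ and $b_j=\frac{(2j-3)!!}{(j-1)!}\beta^{j-1}$, with $(-1)!!=1$. The $k$-th order approximation of \eqref{BI} is
\begin{equation}\label{Pk}
-\sum_{j=1}^kb_j\Delta_{2j}u=g(u)\ \hbox{ in }\RN,\qquad u(x)\to0\ \hbox{ as }|x|\to+\infty .
\end{equation}
We add the index $k$ to the associated objects. For $0\le t<t_*=(2\beta)^{-1/2}$,
\[
F_k(t)\nearrow F_\infty(t)=\frac{1-\sqrt{1-2\beta t^2}}{2\beta},\qquad
H_k(t)\nearrow H_\infty(t)=\frac1{2\beta}\Big(\frac1{\sqrt{1-2\beta t^2}}-1\Big).
\]
We define $K_\infty$, $I_\infty$ and $T_\infty$ from $F_\infty$. Solutions and subsolutions of \eqref{BI} are defined as before, with the additional requirement $\|\nabla u\|_\infty<t_*$. Under the hypotheses of \cite{BIMM}, it is shown there that weak solutions in the energy space satisfy this requirement.

For $2k>N$ condition \eqref{g3} is void, so Theorem \ref{thm:2} applies to \eqref{Pk} whatever the growth of $g$.

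\begin{theorem}\label{thm:BI}
Let $N\ge2$ and $\beta>0$, and assume \eqref{g1}, \eqref{g2} with $p=2$, and \eqref{g4}. For $2k>N$, let $u_k$ be any nonnegative solution of \eqref{Pk} with energy $m_k$, translated so as to be radial.
\begin{enumerate}[label=\rm(\roman*)]
\item The sequence $\{m_k\}$ is nondecreasing, and its limit $m_\infty$ is the least energy of a nontrivial nonnegative solution of \eqref{BI}.
\item Every subsequence of $\{u_k\}$ has a further subsequence which converges uniformly and in $C^1_{\rm loc}(\RN)$ to a solution $u$ of \eqref{BI}, with $I_\infty(u)=m_\infty$ and $\nabla u_k\to\nabla u$ in $L^2(\RN)$. Under \eqref{pos}, $u>0$.
\item Theorem \ref{thm:2}{\rm(ii)--(iii)} and Theorem \ref{thm:3} hold for \eqref{BI}, with $k=\infty$ and without \eqref{g3}.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $I_k\le I_{k+1}$, Theorem \ref{thm:2}(i) gives $m_k\le m_{k+1}$. Taking $\sigma<t_*$ and $R$ large in \eqref{z}, we have $I_\infty(z)<0$, and so $m_k\le\max_{t\in[0,1]}I_\infty(tz)<\infty$.

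Fix $k_0>N/2$. For $k\ge k_0$, Lemma \ref{lem:est} applies to $u_k$ with $\ell=2$ and with $\ell=2k_0$, uniformly in $k$. As in Lemma \ref{lem:cpt}, the $u_k$ vanish at infinity uniformly, the numbers $u_k(0)$ are bounded and bounded away from zero, and \eqref{grad} gives $H_k(|u_k'|)\le C$. Choose $t_0<t_*$ with $H_\infty(t_0)>C$. For large $k$ we have $H_k(t_0)>C$, and therefore
\[
\|\nabla u_k\|_\infty\le t_0<t_* .
\]
On $[0,t_0]$ we have $F_k'\to F_\infty'$ uniformly. Using \eqref{ode} as in Lemma \ref{lem:cpt}, we see that every subsequence has a further one converging, uniformly and in $C^1_{\rm loc}$, to a radial solution $u$ of \eqref{BI} with $T_\infty(u)\le m_\infty$.

On each ball $\{|\xi|\le t\}$ with $t<t_*$, the function $F_\infty$ is smooth and strictly convex, and $F_\infty$, $K_\infty$ and $H_\infty$ are comparable to $|\xi|^2$. In the proofs of Lemmas \ref{lem:poh}, \ref{lem:ode}, \ref{lem:slice} and \ref{lem:refl}, $F$ is evaluated only at gradients bounded by the Lipschitz constant of the given solution or subsolution. So these four lemmas hold for \eqref{BI}.

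Let $v$ be a nontrivial nonnegative subsolution of \eqref{BI}, and define $\Lambda_e(v)$ by means of $F_\infty$. The path \eqref{fold} satisfies
\[
I_k(\gamma_t)\le I_\infty(\gamma_t)\le\Lambda_e(v).
\]
Proposition \ref{prop:path}, applied to \eqref{Pk}, gives $m_k\le\Lambda_e(v)$, and hence $m_\infty\le\Lambda_e(v)$. Thus Proposition \ref{prop:key} holds for \eqref{BI} with $m_\infty$ in place of $\mr$. In particular every nontrivial nonnegative solution has energy at least $m_\infty$, and $I_\infty(u)=T_\infty(u)=m_\infty$. This proves (i).

Along the subsequence, $K_k(\nabla u_k)\to K_\infty(\nabla u)$ pointwise and the integrals converge, so the convergence holds in $L^1(\RN)$. Since $|\nabla u_k|^2\le K_k(\nabla u_k)$, we get $\nabla u_k\to\nabla u$ in $L^2(\RN)$. Positivity follows from Lemma \ref{lem:ode}, and (ii) is proved.

Finally, the proofs of Theorem \ref{thm:2}(ii)--(iii) and of Theorem \ref{thm:3} use only the four lemmas above, Proposition \ref{prop:key} and the existence of a radial minimizer. This gives (iii).
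\end{proof}

\begin{remark}
Let $N\ge3$ and $g(s)=|s|^{\alpha-2}s$ with $\alpha>2N/(N-2)$, which is the case of the conjecture in \cite{PW}. According to the recent preprint \cite{Lu}, the positive ground state of \eqref{BI} is then unique up to translations. With that result, the whole sequence $\{u_k\}$ converges.
\end{remark}

\appendix
\section{}

We state here the known results used above. The first one is a special case of \cite[Theorem 1.7]{Li}, which applies because $p-1\le tF''(t)/F'(t)\le q-1$.

\begin{lemma}\label{lem:reg}
If $u\in W^{1,q}_{\rm loc}(\RN)\cap L^\infty(\RN)$ and $\Div A(\nabla u)\in L^\infty(\RN)$, then for some $\sigma\in(0,1)$ the $C^{1,\sigma}$ norms of $u$ on the unit balls are finite and uniformly bounded.
\end{lemma}

\begin{remark}\label{rem:bdd}
In the setting of \cite{PW}, a critical point $u$ is nonnegative and satisfies $u\in L^{p^*}$ and $\nabla u\in L^p\cap L^q$. Moreover $g(s)\le Cs^{r-1}$ for $s\ge1$, where $r>q$, and $r=q^*$ if $q<N$. Such a $u$ is bounded, by De Giorgi's iteration. Indeed, for $t\ge1$ put $t_n=(2-2^{-n})t$ and $y_n=\int(u-t_n)_+^r$. On $\{u>t_{n+1}\}$ we have $u\le2^{n+2}(u-t_n)$, and $\{u>1\}$ has finite measure. So testing with $(u-t_{n+1})_+$ and using the Sobolev inequality gives $y_{n+1}^{q/r}\le C2^{nr}y_n$, with $C$ independent of $t$. For large $t$ the number $y_0$ is small, hence $y_n\to0$ and $u\le2t$. By Lemma \ref{lem:reg}, $u$ is $C^1$ and Lipschitz, and it vanishes at infinity because $u\in L^{p^*}$.
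\end{remark}

\begin{lemma}[{\cite[Theorem 2.8]{Wi}}]\label{lem:minimax}
Let $J$ be a $C^1$ functional on a Banach space, and let $c_0$ be its minimax value over the paths joining two given points. Suppose that $c_0$ exceeds the values of $J$ at these points. If $\gamma_n$ are such paths and $\max J\circ\gamma_n\to c_0$, then there are $x_n$ with $J(x_n)\to c_0$, $J'(x_n)\to0$ and $\operatorname{dist}(x_n,\gamma_n([0,1]))\to0$.
\end{lemma}

\begin{lemma}\label{lem:ineq}
The following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item {\rm(Radial lemma, see \cite[Appendix]{PW}.)} If $p<N$ and $u\in L^{p^*}(\RN)$ is radial with $\nabla u\in L^p(\RN)$, then $|u(x)|\le C|x|^{-(N-p)/p}\|\nabla u\|_p$.
\item {\rm(Gagliardo-Nirenberg inequality \cite{Ni}.)} Let $n\ge1$, $r\ge1$ and $\ell=p(1+r/n)$. If $f\in L^r(\R^n)$ and $\nabla f\in L^p(\R^n)$, then $\|f\|_\ell^\ell\le C\|f\|_r^{\ell-p}\|\nabla f\|_p^p$.
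\item {\rm(Schwarz symmetrization \cite{Ka}.)} If $u,v\ge0$ are Lipschitz with compact support, then $u^*$ is equimeasurable with $u$, $\|u^*-v^*\|_\infty\le\|u-v\|_\infty$, and $\|\nabla u^*\|_\ell\le\|\nabla u\|_\ell$ for every $\ell>1$.
\end{enumerate}
\end{lemma}

\end{document}
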